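\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}
\newcommand{\E}{\mathbf{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}

\title{\bf Functional Partial Least-Squares: Exact Minimax Rates and Adaptation to the Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider partial least squares (PLS) for the linear regression of a scalar on a Hilbert space-valued predictor. Assuming only a finite fourth moment of the predictor and a bounded conditional second moment of the error, we determine the minimax rates of estimation and prediction under a source condition and polynomial eigenvalue decay, with no logarithmic gap. The rates have an elbow, which disappears under a kurtosis bound. We give a rule for the number of components that attains these rates without knowing the smoothness, the spectrum, or the noise level. The results cover classical PLS as well as the variant of Babii, Carrasco and Tsafack, whose main theorem they sharpen and extend. The main tool is a deterministic comparison of PLS with gradient flow. We also show that PLS cannot be minimax for every covariance operator separately.
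\end{abstract}

\section{Introduction}
Curves are used as predictors in chemometrics, climate science and economics. The basic model for such data is
\begin{equation}\label{eq:model}
Y=\langle\beta,X\rangle+\varepsilon,\qquad \E[\varepsilon X]=0,
\end{equation}
where the predictor $X$ and the slope $\beta$ take values in a Hilbert space. The covariance operator $K$ of $X$ is compact, so estimating $\beta$ requires regularization.

Most of the theory concerns penalized estimators \citep{cks,cy} and principal component analysis, or PCA \citep{hh}. Partial least squares \citep{wold,ps} uses the response to build its basis. This makes the estimator nonlinear in $Y$ and harder to analyze. \citet{dh} proved its consistency. \citet{bct}, henceforth BCT, studied a variant and showed that, when $\beta$ lies in the range of $K^\mu$, the squared error $\|K^s(\hat\beta-\beta)\|^2$ can be made of order $n^{-(\mu+s)/(\mu+1)}$. Their lower bound is smaller by a power of $\log n$. Their stopping rule depends on the noise level and on a failure probability $\delta$, and the choice $\delta=1/\log n$ costs another logarithm.

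Three questions remain: (1) what is the exact minimax rate under these weak assumptions, and how does it depend on the spectrum of $K$; (2) can a data-driven number of components attain it; and (3) does the answer extend to classical PLS? We answer all three.

First, we show that, up to a constant rescaling of time, each gradient flow estimator is matched by PLS with an integer number of components. The comparison is an inequality that holds for every sample. Second, we find the minimax rate. If the eigenvalues of $K$ are $O(j^{-1/\gamma})$ with $\gamma<1$, or merely summable with $\gamma=1$, then for $s\in[0,1/2]$ it equals
\begin{equation}\label{eq:rate}
n^{-\frac{2(\mu+s)}{\max\{2,\;2\mu+1+\gamma\}}}.
\end{equation}
The case $\gamma=1$ closes the logarithmic gap in BCT, and every $\gamma<1$ gives a polynomially faster rate. For example, with $\mu=1/2$ and eigenvalues $j^{-2}$, the prediction rate improves from $n^{-2/3}$ to $n^{-4/5}$. Third, we construct one stopping rule that attains \eqref{eq:rate} for all $\mu$, $\gamma$ and $s$ at once. It needs no assumption beyond those of BCT and no information on the noise level. Lastly, we disprove two stronger statements that one might hope for.

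The exponent $2(\mu+s)/(2\mu+1+\gamma)$ is classical for bounded regressors \citep{cdv,bm}. We have not found the other branch of \eqref{eq:rate} in the literature. For conjugate gradient methods, which include PLS, spectrum-dependent rates were obtained by \citet{bk} and \citet{lc} for bounded kernels, and by \citet{gss} for functional data with bounded kurtosis. Their stopping thresholds depend on the unknown exponents. \citet{hr} interpolate between conjugate gradient iterates and obtain adaptation over a restricted range of smoothness in a white noise model. \citet{hrs} compare the prediction risk of the interpolated path with that of gradient flow. We start from their interpolated polynomial and from an argument of \citet{nem}, see also \citet{hanke}, and add a rounding step that returns to the actual iterates.

Our stopping rule is a version of the method of \citet{lep}. For linear spectral methods, \citet{bmm} adapt simultaneously in the estimation and prediction norms up to powers of $\log\log n$, and \citet{nm} adapt in the prediction norm without such a loss. We borrow from these papers the use of the empirical effective dimension as a threshold at many scales. Both assume bounded regressors and light-tailed errors of known scale. We avoid these assumptions by taking an inner product across two halves of the sample, a device familiar from the estimation of quadratic functionals \citep{br}.

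Section~\ref{sec:est} defines the estimators and compares them with gradient flow. Section~\ref{sec:ad} contains the rates, the lower bound, the stopping rule and the negative results. Section~\ref{sec:conc} concludes. All proofs are in the Supplementary Material.

\section{Functional Regression and PLS Estimators}\label{sec:est}
\subsection{Functional Linear Regression}
Let $(Y,X)\in\mathbb R\times\HH$ satisfy \eqref{eq:model}, where $\HH$ is a separable Hilbert space. The operator $K=\E[X\otimes X]$ has eigenvalues $\lambda_j$ and orthonormal eigenvectors $v_j$, and $\beta$ solves $K\beta=\E[YX]$. The sample version of this equation involves
\[
\hat K=\frac1n\sum_{i=1}^nX_i\otimes X_i\qquad\text{and}\qquad \hat r=\frac1n\sum_{i=1}^nY_iX_i .
\]
The loss of an estimator $\hat\beta$ is $\|K^s(\hat\beta-\beta)\|^2$. It is the estimation error for $s=0$ and the out-of-sample prediction error for $s=1/2$.

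\subsection{PLS Estimators}
Let $\HH_m=\mathrm{span}\{\hat r,\hat K\hat r,\dots,\hat K^{m-1}\hat r\}$. The estimator $\hat\beta_m$ with $m$ components minimizes, over $b\in\HH_m$, one of the criteria
\[
\frac1n\sum_{i=1}^n(Y_i-\langle b,X_i\rangle)^2\quad(\ell=0),\qquad\qquad \|\hat r-\hat Kb\|^2\quad(\ell=1).
\]
The first gives classical PLS \citep{dh}, and the second gives the estimator of BCT. Our statements apply to both unless $\ell$ is specified.

We have $\hat\beta_0=0$, and the path ends at $n_*$, the largest dimension of the spaces $\HH_m$. Write $\hat r-\hat K\hat\beta_m=\hat Q_m(\hat K)\hat r$, where $\hat Q_m$ is a polynomial of degree $m$ with $\hat Q_m(0)=1$. The numbers $q_m=|\hat Q_m'(0)|$ increase strictly from $q_0=0$; see Lemma~\ref{l:round}. For $t>0$, define
\[
m(t)=\text{the index }m\in\{0,\dots,n_*\}\text{ for which }q_m\text{ is closest to }t,
\]
taking the smaller index in case of a tie.

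\subsection{Comparison with Gradient Flow}
The gradient flow estimator at time $u$ and its residual are
\[
\tilde\beta_u=\int_0^u\hat g(v)\,dv,\qquad \hat g(v)=\hat r-\hat K\tilde\beta_v=e^{-v\hat K}\hat r .
\]
Our first result requires no assumption on the data.

\begin{theorem}\label{t:comp}
There is a numerical constant $c$ such that, for every sample and all $0<t\le u$,
\[
\big\|(\hat K+u^{-1}I)^{1/2}(\hat\beta_{m(8t)}-\tilde\beta_u)\big\|^2\le c\int_t^{2u}\|\hat g(v)\|^2dv .
\]
If $\ell=1$, then also $\|\hat r-\hat K\hat\beta_{m(8t)}\|\le c\|\hat g(2t)\|$.
\end{theorem}

The integral is half of the decrease in the training error of gradient flow between times $t$ and $2u$. The bound holds however large the jumps $q_{m+1}-q_m$ are, and it allows $t$ to depend on the data. The choice of the number of components thus becomes the choice of a time for a linear method.

\section{Adaptive Estimation}\label{sec:ad}
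We first obtain the rates for a given time and show that they cannot be improved. We then select the time from the data, and finally examine the limits of such a selection.

\subsection{Optimal Convergence Rates}
\begin{assumption}\label{a:data}
$(Y_i,X_i)_{i=1}^n$ are i.i.d.\ copies of $(Y,X)$, with $\E X=0$, $\E\|X\|^4\le M$ and $\E[\varepsilon^2|X]\le\sigma^2$.
\end{assumption}
\begin{assumption}\label{a:source}
For some $\mu>0$, we have $\beta=K^\mu w$ with $\|w\|\le R$.
\end{assumption}
These are the moment and source conditions of BCT. They do not require $\E[\varepsilon|X]=0$, higher moments of $\varepsilon$, or gaps between eigenvalues. The next condition, taken from \citet{hh}, is used only where we say so. Gaussian predictors satisfy it with $\kappa=3$.
\begin{assumption}\label{a:kurt}
$\E\langle X,v_j\rangle^4\le\kappa\lambda_j^2$ for all $j$.
\end{assumption}

The spectrum enters through the effective dimension and a slightly inflated version of it,
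\[
\N(t)=\sum_j\frac{t\lambda_j}{1+t\lambda_j},\qquad D(t)=\N(t)+\log(1+t).
\]
For $\gamma\in(0,1]$ and $C>0$, let $\PP(\mu,\gamma)$ be the set of laws that satisfy Assumptions~\ref{a:data} and \ref{a:source} and $\N(t)\le Ct^\gamma$ for all $t>0$. Let $\PP_\kappa(\mu,\gamma)$ be the subset where Assumption~\ref{a:kurt} holds. For $\gamma<1$ the condition on $\N$ is equivalent, up to constants, to $\lambda_j\le Cj^{-1/\gamma}$. For $\gamma=1$ it means $\tr K\le C$, which gives the class $\mathcal S(\mu,R,C)$ of BCT.

All $O_P$ statements are uniform. That is, $Z_n=O_P(a_n)$ means
\[
\lim_{A\to\infty}\limsup_{n\to\infty}\sup\Pr(|Z_n|>Aa_n)=0,
\]
where the supremum is over all laws that satisfy the hypotheses with the given constants. The sequence $a_n$ may depend on the law.

\begin{theorem}\label{t:rate}
Under Assumptions~\ref{a:data} and \ref{a:source}, for any non-random $t\in[1,\sqrt n]$ and any $s\in[0,1/2]$,
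\[
\|K^s(\hat\beta_{m(8t)}-\beta)\|^2=O_P\left(t^{-2(\mu+s)}+t^{1-2s}\frac{D(t)}{n}\right).
\]
Under Assumption~\ref{a:kurt} the same holds for any $t\in[1,n]$ with $\N(t)\le\sqrt n/\log n$.
\end{theorem}

On $\PP(\mu,\gamma)$ the two terms balance at $t=n^{1/(2\mu+1+\gamma)}$. This time exceeds $\sqrt n$ when $2\mu+\gamma<1$, and the best admissible $t$ gives the rate \eqref{eq:rate}. The next result shows that the loss from stopping at $\sqrt n$ is shared by all estimators.

\begin{theorem}\label{t:lower}
Let $\dim\HH=\infty$, $\mu>0$, $\gamma\in(0,1]$ and $s\ge0$. There is $A>0$ such that
\[
\liminf_{n\to\infty}\inf_{\hat\beta}\sup_{\PP(\mu,\gamma)}\Pr\left(\|K^s(\hat\beta-\beta)\|^2\ge An^{-\frac{2(\mu+s)}{\max\{2,\,2\mu+1+\gamma\}}}\right)>0 .
\]
If $\kappa\ge3$, the same holds on $\PP_\kappa(\mu,\gamma)$ with the rate $n^{-2(\mu+s)/(2\mu+1+\gamma)}$. Both statements remain true if $K$ is required to be injective.
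\end{theorem}

The elbow has a simple cause. A fourth moment allows $X$ to be of size $n^{1/4}$ in some direction with probability $1/n$. That direction has variance $n^{-1/2}$, yet the sample may miss it entirely.

\subsection{Adaptive PLS Estimator}
Split the sample into halves of sizes $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$, and let $\hat g_1$ and $\hat g_2$ be the gradient flow residuals computed on them. From the full sample, compute
\[
\hat\N(t)=\tr[t\hat K(I+t\hat K)^{-1}],\qquad \hat D(t)=\hat\N(t)+\log(1+t).
\]
We use one of two grids $\TT\subset\{1,2,4,\dots\}$:
\begin{itemize}
\item[(a)] all powers of two up to $\sqrt n$;
\item[(b)] the point $1$ and all powers of two $t\le n$ with $\hat\N(t)\le\sqrt n/\log n$.
\end{itemize}
Fix any $\tau>0$, for instance $\tau=1$, and set
\begin{equation}\label{eq:rule}
\hat t=\min\left\{t\in\TT:\ \int_t^u\langle\hat g_1(v),\hat g_2(v)\rangle\,dv\le\tau\frac{\hat D(u)}n\ \text{ for all }u\in\TT,\ u>t\right\}.
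\end{equation}
The largest point of $\TT$ always qualifies. The estimator is PLS on the full sample with $\hat m=m(8\hat t)$ components.

The integral in \eqref{eq:rule} estimates the reduction in squared bias from running the flow from $t$ to $u$. Because the halves are independent, the noise contributes roughly $\sigma^2\sqrt{D(u)}/n$ to it, which is of smaller order than the threshold. This is why $\tau$ need not be related to $\sigma$.

\begin{theorem}\label{t:adapt}
Suppose that Assumptions~\ref{a:data} and \ref{a:source} hold, and let $t_n$ solve $t^{2\mu+1}D(t)=n$. For every $s\in[0,1/2]$:
\begin{itemize}
\item[(i)] with grid (a), $\|K^s(\hat\beta_{\hat m}-\beta)\|^2=O_P\big((t_n\wedge\sqrt n)^{-2(\mu+s)}\big)$;
\item[(ii)] with grid (b) and under Assumption~\ref{a:kurt}, $\|K^s(\hat\beta_{\hat m}-\beta)\|^2=O_P\big(t_n^{-2(\mu+s)}\big)$.
\end{itemize}
If $\ell=1$, then in both cases also $\|K(\hat\beta_{\hat m}-\beta)\|^2=O_P(n^{-1})$.
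\end{theorem}

Theorem~\ref{t:adapt} places no condition on the decay of the eigenvalues. Together with Theorem~\ref{t:lower}, it gives the following.

\begin{corollary}\label{c:main}
For all $\mu>0$, $\gamma\in(0,1]$ and $s\in[0,1/2]$, the estimator $\hat\beta_{\hat m}$ with grid (a) attains the minimax rate \eqref{eq:rate} on $\PP(\mu,\gamma)$. With grid (b) it attains the minimax rate $n^{-2(\mu+s)/(2\mu+1+\gamma)}$ on $\PP_\kappa(\mu,\gamma)$, $\kappa\ge3$. If $\ell=1$, then with grid (a) it attains the minimax rate $n^{-(\mu+s)/(\mu+1)}$ on $\PP(\mu,1)$ for all $s\in[0,1]$.
\end{corollary}

The last sentence is Theorems 2 and 3 of BCT with both logarithmic factors removed and with a rule that involves neither $\sigma$ nor $\delta$.

\begin{remark}\label{r:fixed}
Let $X$ be Gaussian. If $\lambda_j\asymp j^{-1/\gamma}$, the rate of grid (b) is minimax even when $K$ is fixed and known. If $\lambda_j\asymp e^{-cj}$, then $D(t)\asymp\log(1+t)$ and the prediction error is $O_P(\log n/n)$, which is again minimax for that $K$. Both lower bounds follow from Lemma~\ref{l:fano}.
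\end{remark}

\subsection{Limits of Adaptation}
In view of Remark~\ref{r:fixed}, one may ask whether PLS is minimax for every covariance operator separately. It is not, even if an oracle chooses the number of components.

\begin{proposition}\label{p:pca}
Let $\dim\HH=\infty$, $\mu>0$, $R=1$ and $s\in[0,1/2]$, and let $\varepsilon\sim N(0,1)$ be independent of $X$. Put $a_n=n^{-2(\mu+s)/(2\mu+1)}$. There is a sequence of laws of $X$ with $\E X=0$ and $\|X\|\le1$ such that:
\begin{itemize}
\item[(i)] PCA with one component has loss $O_P(a_n)$, uniformly over the slopes in Assumption~\ref{a:source};
\item[(ii)] for some such slope and some $c>0$, with probability tending to one,
\[
\min_m\|K^s(\hat\beta_m-\beta)\|^2\ge c\,a_n\,n^{\frac{\mu}{(\mu+1)(2\mu+1)}} .
\]
\end{itemize}
\end{proposition}

For $s=0$ the lower bound in (ii) is $cn^{-\mu/(\mu+1)}$, which matches Theorem~\ref{t:adapt}. BCT show that PLS has a better fit and a smaller population bias than PCA with the same number of components. Proposition~\ref{p:pca} shows that this advantage does not extend to the risk. See \citet{kim} for a comparison of PCA with monotone spectral filters.

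One may also ask whether grids (a) and (b) can be merged into one procedure with both guarantees. No estimator achieves this.

\begin{proposition}\label{p:two}
Let $R=\sigma=C=1$, $M=2$ and $\kappa=3$. No estimator has $\|\hat\beta-\beta\|^2$ of the minimax order both on $\PP(1,1)$, where it is $n^{-1/2}$, and on $\PP_\kappa(1/8,1/8)$, where it is $n^{-2/11}$.
\end{proposition}

\section{Conclusions}\label{sec:conc}
Under weak moment conditions, both versions of functional PLS attain the exact minimax rates of estimation and prediction, and they do so adaptively in the smoothness and in the polynomial decay of the spectrum. Our bounds hold in probability, and we have not optimized their constants. For $s>1/2$ they cover only $\ell=1$, and for $1/2<s<1$ we prove optimality only when $\gamma=1$. The rule \eqref{eq:rule} uses spectral decompositions of Gram matrices, so it costs more than monitoring the PLS residual. A rule with the same guarantees that uses only the PLS iterates would be useful.

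\newpage
\begin{center}{\Large\bf SUPPLEMENTARY MATERIAL}\end{center}
\setcounter{section}{0}\setcounter{equation}{0}
\renewcommand{\thesection}{S.\arabic{section}}
\renewcommand{\theequation}{S.\arabic{equation}}
\renewcommand{\thelemma}{S.\arabic{lemma}}

\section{Notation and Preliminary Results}
\paragraph{Notation:} We write $a\lesssim b$ if $a\le cb$ for a constant $c$ that depends only on the fixed parameters, and $a\asymp b$ if also $b\lesssim a$. In Lemma~\ref{l:round} and in the proof of Theorem~\ref{t:comp}, all constants are numerical. The symbol $\preceq$ is the order on self-adjoint operators. Put
\[
K_t=I+tK,\quad \hat K_t=I+t\hat K,\quad \xi=\hat r-\hat K\beta=\frac1n\sum_i\varepsilon_iX_i,\quad g(t)=Ke^{-tK}\beta,
\]
and $\epsilon(t)=t^{-2\mu-1}+D(t)/n$. Subscripts $1$ and $2$ on $\hat g$, $\xi$ and the quantities derived from them refer to the two halves of the sample.

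Assumption~\ref{a:data} gives $\E\xi=0$ and
\begin{equation}\label{eq:basic}
\E[\xi\otimes\xi]\preceq\sigma^2K/n,\qquad \E\|\hat K-K\|_\HS^2\le M/n,\qquad \N(t)\le t\tr K\le t\sqrt M .
\end{equation}
The functions $\N$ and $D$ are nondecreasing and concave and vanish at zero. Hence $\N(Lt)\le L\N(t)$ and $D(Lt)\le LD(t)$ for $L\ge1$. By spectral calculus, Assumption~\ref{a:source} gives
\begin{equation}\label{eq:bias}
\|e^{-tK}\beta\|\lesssim t^{-\mu},\qquad \int_t^\infty\|g(v)\|^2dv\lesssim t^{-2\mu-1},\qquad \|K_t^{-p}\beta\|\lesssim(1+t)^{-(\mu\wedge p)}
\end{equation}
for $p\in\{1/2,1\}$.

The vector $\hat r$ lies in the range of $\hat K$. Let $\nu$ be the measure that puts mass $\|\hat\Pi_x\hat r\|^2/x$ at each positive eigenvalue $x$ of $\hat K$, where $\hat\Pi_x$ projects on the eigenspace. It has $n_*$ atoms. Let $d\pi=x^\ell d\nu$, and write $[\cdot,\cdot]$ and $\|\cdot\|_\pi$ for the inner product and norm of $L_2(\pi)$. For both values of $\ell$, the polynomial $\hat Q_m$ minimizes $\|Q\|_\pi$ subject to $\deg Q\le m$ and $Q(0)=1$.

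The first lemma contains the rounding step. Its proof uses the interpolation of \citet{hr} and the factorization of \citet{nem}.

\begin{lemma}\label{l:round}
For $m\le n_*$, the polynomial $\hat Q_m$ is unique and has $m$ simple positive roots, and $q_0<\dots<q_{n_*}$. For every $t>0$, we have $q_{m(t)}\le2t$ and
\[
\int(1\wedge tx)\,\hat Q_{m(t)}^2\,d\pi\le4\int txe^{-tx}d\pi .
\]
\end{lemma}
\begin{proof}
Two minimizers differ by $xp$, where $\deg p<n_*$ and $p$ vanishes at all atoms. So they coincide. The first-order conditions are
\begin{equation}\label{eq:orth}
[\hat Q_m,xp]=0\qquad\text{whenever }\deg p<m .
\end{equation}
Any polynomial $S$ with $S(0)=1$ and $\deg S\le n_*$ that satisfies \eqref{eq:orth} in place of $\hat Q_m$ changes sign at least $m$ times on $(0,\infty)$. Suppose not, and let $p$ be the product of the linear factors at its sign changes. Then $Sp$ has one sign and $[S,xp]=0$, so $S$ vanishes at all $n_*$ atoms. These roots are simple, which gives $n_*\ge m$ sign changes, a contradiction. In particular, $\hat Q_m$ has $m$ simple positive roots.

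Let $m<n_*$ and write $\hat Q_m-\hat Q_{m+1}=xU$, so that $\deg U=m$ and $U(0)=q_{m+1}-q_m$. By \eqref{eq:orth}, $\|\hat Q_k\|_\pi^2=[\hat Q_k,1]$ for all $k$, and $[\hat Q_{m+1},xU]=0$. Hence
\[
\delta^2:=\|xU\|_\pi^2=\|\hat Q_m\|_\pi^2-\|\hat Q_{m+1}\|_\pi^2=[xU,1].
\]
Also $[xU,U-U(0)]=0$ by \eqref{eq:orth}. Thus $0<[xU,U]=U(0)\delta^2$, and $q_{m+1}>q_m$.

Since $q_0=0$, we have $|q_{m(t)}-t|\le t$. If $t\ge q_{n_*}$, then $\hat Q_{m(t)}$ vanishes at all atoms and there is nothing more to prove. Otherwise, write $t=(1-\alpha)q_m+\alpha q_{m+1}$ with $\alpha\in(0,1]$, and put $S=(1-\alpha)\hat Q_m+\alpha\hat Q_{m+1}$. This polynomial has degree $m+1$ and satisfies \eqref{eq:orth}, so it has at least $m$ positive roots. Its leading coefficient has sign $(-1)^{m+1}$ and $S(0)=1$, so the last root is also positive. Thus $S=\prod_{i}(1-x/\theta_i)$ with $\sum_i1/\theta_i=t$. Let $\theta$ be the smallest root. On $[0,\theta]$ we have $0\le S\le e^{-tx}$ and $1-S\le tx$.

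Write $S=(1-x/\theta)p$. Then $\deg p=m$, $p(0)=1$ and $0\le p\le1$ on $[0,\theta]$. By \eqref{eq:orth},
\[
[S,1]=[S,p]=\int(1-x/\theta)p^2d\pi\le\int_{x\le\theta}S\,d\pi .
\]
On the other hand, $S=\hat Q_{m+1}+(1-\alpha)xU$ gives $[S,1]-\|S\|_\pi^2=\alpha(1-\alpha)\delta^2$. Therefore
\[
\alpha(1-\alpha)\delta^2+\int_{x>\theta}S^2d\pi\le\int_{x\le\theta}S(1-S)\,d\pi\le\int txe^{-tx}d\pi=:B .
\]
Because $m(t)$ is the nearer endpoint,
\[
\|\hat Q_{m(t)}-S\|_\pi^2=\min\{\alpha,1-\alpha\}^2\delta^2\le\alpha(1-\alpha)\delta^2 .
\]
It follows that
\[
\int(1\wedge tx)\hat Q_{m(t)}^2d\pi\le2\|\hat Q_{m(t)}-S\|_\pi^2+2\int_{x>\theta}S^2d\pi+2\int_{x\le\theta}txS^2d\pi\le4B .\qedhere
\]
\end{proof}

The probabilistic lemmas treat two cases together. In case (a), Assumptions~\ref{a:data} and \ref{a:source} hold and $\bar T=\sqrt n$. In case (b), Assumption~\ref{a:kurt} holds as well and $\bar T=\sup\{t\le n:\N(t)\le4\sqrt n/\log n\}$. Throughout, $n$ is large enough that $\bar T\ge1$. Define
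\[
\Delta(t)^2=\frac{t^2}n\E\|K_t^{-1/2}X\|^4,\qquad \Lambda=\sup_{0\le t\le2\bar T}\|\hat K_t^{-1/2}K_t^{1/2}\|_{\rm op}^2 .
\]
The function $\Delta$ is nondecreasing, $\Lambda\ge1$, and $K_t\preceq\Lambda\hat K_t$ for $t\le2\bar T$. Lemmas~\ref{l:cov}--\ref{l:flow} also hold for each half of the sample, with the same $\bar T$, since only constants change.

\begin{lemma}\label{l:cov}
In both cases:
\begin{itemize}
\item[(i)] $\Delta(2\bar T)\lesssim1$, $\int_0^{2\bar T}\Delta(v)^2dv/v\lesssim1$ and $\Lambda=O_P(1)$;
\item[(ii)] $\hat\N(t)=O_P(\N(t))$ for any non-random $t\le2\bar T$;
\item[(iii)] there is $Z=O_P(1)$ such that $\hat\N(t)\ge\N(t)/2-Z$ for $t=\bar T$ and for all powers of two $t\in[1,\bar T]$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $A_t=tKK_t^{-1}$ and $B_t=tK_t^{-1/2}(\hat K-K)K_t^{-1/2}$. Then $\hat K_t=K_t^{1/2}(I+B_t)K_t^{1/2}$. Both $\E\|B_t\|_\HS^2$ and $\E(\tr B_t)^2$ are at most $\Delta(t)^2$, and $\Delta(t)^2\le Mt^2/n$.

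(i) In case (a), use the last bound and $K_t\preceq(1+t\|\hat K-K\|_{\rm op})\hat K_t$. In case (b), Minkowski's inequality gives
\begin{equation}\label{eq:kurt}
\Delta(t)^2\le\kappa\N(t)^2/n,
\end{equation}
so $\Delta(2\bar T)\lesssim1/\log n$. The integral is bounded by splitting it at $v=1$. With probability tending to one, $\|B_{2\bar T}\|_{\rm op}\le1/2$, so $K_{2\bar T}\preceq2\hat K_{2\bar T}$. Convex combinations with $I\preceq2I$ extend this to all smaller $t$.

(ii) We have $\hat\N(t)\le\Lambda\tr(t\hat KK_t^{-1})$, and this trace has mean $\N(t)$.

(iii) We have $\hat\N(t)=\tr[(A_t+B_t)(I+B_t)^{-1}]$ with $A_t+B_t\succeq0$. The inequality $1/y\ge1-y/4$ for $y>0$ gives $(I+B_t)^{-1}\succeq(3I-B_t)/4$. Since $2\tr(A_tB_t)\le\N(t)+\|B_t\|_\HS^2$, we get
\[
\hat\N(t)\ge\N(t)/2-|\tr B_t|-\|B_t\|_\HS^2 .
\]
Take $Z=1+\sum_t\{(\tr B_t)^2+\|B_t\|_\HS^2\}$, summed over the stated values of $t$. Its mean is bounded by (i) and the monotonicity of $\Delta$.
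\end{proof}

The next lemma linearizes the gradient flow residual.

\begin{lemma}\label{l:lin}
Let $\rho(t)=\hat g(t)-g(t)-e^{-tK}\xi$. For $0<t\le2\bar T$,
\[
\|\rho(t)\|+t^{-1}\|(e^{-t\hat K}-e^{-tK})\beta\|\le\Lambda^{1/2}W(t),\qquad \E W(t)^2\lesssim\frac{\Delta(t)^2}{nt}+b(t),
\]
for some random function $W$, where
\[
b(t)=\min\left\{n^{-1}(1+t)^{-2(\mu\wedge1)},\ \Delta(t)^2t^{-2}(1+t)^{-((2\mu)\wedge1)}\right\}.
\]
\end{lemma}
\begin{proof}
Complexify $\HH$, extending $\langle\cdot,\cdot\rangle$ bilinearly. Let $\Gamma=\{-1+(1\pm\mathrm i)r:r\ge0\}$, oriented counterclockwise around $[0,\infty)$. For $z\in\Gamma$ and $x\ge0$ we have $|z-x|\ge(1+x)/\sqrt2$. Put $G=(z-tK)^{-1}$. For $f(z)=e^{-z}$ and $f(z)=ze^{-z}$, Cauchy's formula and the resolvent identity give
\[
f(t\hat K)-f(tK)=\frac{t}{2\pi\mathrm i}\int_\Gamma f(z)(z-t\hat K)^{-1}(\hat K-K)G\,dz .
\]
We apply this to $(e^{-t\hat K}-e^{-tK})\beta$ and to both terms of
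\[
\rho(t)=(\hat Ke^{-t\hat K}-Ke^{-tK})\beta+(e^{-t\hat K}-e^{-tK})\xi .
\]
For every $h$,
\[
\|(z-t\hat K)^{-1}h\|\le\sqrt2\,\|\hat K_t^{-1/2}h\|\le\sqrt{2\Lambda}\,\|K_t^{-1/2}h\| .
\]
The function $(1+|z|)|e^{-z}|$ is integrable on $\Gamma$. By Minkowski's inequality, it is enough to write $(\hat K-K)G\beta$ and $t(\hat K-K)G\xi$ as sums of terms $h$ for which $\E\|K_t^{-1/2}h\|^2$ or $\E\|\hat K_t^{-1/2}h\|^2$ obeys the stated bound, uniformly in $z$.

For the first vector,
\begin{align*}
\E\|K_t^{-1/2}(\hat K-K)G\beta\|^2&\le\frac1n\E\big[\|K_t^{-1/2}X\|^2|\langle X,G\beta\rangle|^2\big]\\
&\le\frac2n\min\left\{M\|K_t^{-1}\beta\|^2,\ \E\|K_t^{-1/2}X\|^4\,\|K_t^{-1/2}\beta\|^2\right\},
\end{align*}
which is $\lesssim b(t)$ by \eqref{eq:bias}. The second vector equals $H_1+H_2-H_3$, where
\[
H_1=\frac t{n^2}\sum_{i\ne j}(X_i\otimes X_i-K)G\varepsilon_jX_j,\quad H_2=\frac t{n^2}\sum_i\varepsilon_i\langle X_i,GX_i\rangle X_i,\quad H_3=\frac tnKG\xi .
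\]
Each summand of $H_1$ has mean zero given either one of its two observations. Summands with different unordered pairs $\{i,j\}$ are therefore orthogonal. Since $\|K^{1/2}GX\|^2\le2t^{-1}\|K_t^{-1/2}X\|^2$,
\[
\E\|K_t^{-1/2}H_1\|^2\le\frac{2\sigma^2t^2}{n^2}\E\big[\|K_t^{-1/2}X\|^2\|K^{1/2}GX\|^2\big]\le\frac{4\sigma^2\Delta(t)^2}{nt}.
\]
For any scalars $c_i$, we have $\|\hat K_t^{-1/2}n^{-1}\sum_ic_iX_i\|^2\le(nt)^{-1}\sum_i|c_i|^2$, because $\hat K\hat K_t^{-1}\preceq t^{-1}I$. Take $c_i=t\varepsilon_i\langle X_i,GX_i\rangle/n$ and use $|\langle X,GX\rangle|\le\sqrt2\|K_t^{-1/2}X\|^2$. This gives $\E\|\hat K_t^{-1/2}H_2\|^2\le2\sigma^2\Delta(t)^2/(nt)$. Lastly,
\[
\E\|K_t^{-1/2}H_3\|^2\le\frac{2\sigma^2}{n^3t}\sum_j\Big(\frac{t\lambda_j}{1+t\lambda_j}\Big)^3\le\frac{2\sigma^2\N(t)^2}{n^3t},
\]
and $\N(t)^2\le n\Delta(t)^2$ by Jensen's inequality.
\end{proof}

\begin{lemma}\label{l:flow}
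For any non-random $u\in[1,\bar T]$, and uniformly in $u$:
\begin{itemize}
\item[(i)] $\int_0^{2u}\|\hat g(v)-g(v)\|^2dv=O_P(\epsilon(u))$;
\item[(ii)] $\int_u^{\bar T}\|g(v)+\rho(v)\|^2dv=O_P(u^{-2\mu-1}+n^{-1})$;
\item[(iii)] $\|(\hat K+u^{-1}I)^{1/2}(\tilde\beta_u-\beta)\|^2=O_P(\epsilon(u))$.
\end{itemize}
\end{lemma}
\begin{proof}
We use Lemma~\ref{l:lin}, the bound $\Lambda=O_P(1)$ and Markov's inequality. The term $\Delta(v)^2/(nv)$ has integral $\lesssim1/n$ over $(0,2\bar T]$ by Lemma~\ref{l:cov}(i). Also $1/n\lesssim\epsilon(u)$.

(i) By \eqref{eq:basic},
\[
\E\int_0^{2u}\|e^{-vK}\xi\|^2dv\le\frac{\sigma^2}{2n}\sum_j(1-e^{-4u\lambda_j})\lesssim\frac{\N(u)}n .
\]
It remains to bound $\int_0^{2u}b(v)dv$. If $\mu\ge1/2$, it is at most $\log(1+2u)/n$. If $\mu<1/2$ in case (a), it is $\lesssim u^{1-2\mu}/n\le u^{-1-2\mu}$, since $u^2\le n$. If $\mu<1/2$ in case (b), then \eqref{eq:kurt} and $\N(v)\lesssim v$ give $b(v)\lesssim n^{-1}(1+\N(v))(1+v)^{-1-2\mu}$, so the integral is $\lesssim(1+\N(u))/n$.

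(ii) The contribution of $g$ is bounded by \eqref{eq:bias}. If $\mu>1/2$, then $\int_u^\infty b(v)dv\lesssim1/n$. If $\mu\le1/2$, then $b(v)\le\Delta(v)^2v^{-2-2\mu}$, whose integral over $[u,\bar T]$ is $\lesssim u^{-1-2\mu}$ by Lemma~\ref{l:cov}(i).

(iii) We have $\tilde\beta_u-\beta=-e^{-u\hat K}\beta+\int_0^ue^{-v\hat K}\xi\,dv$. The inequalities $1+y\le e^y$ and $(1-e^{-y})/y\le2/(1+y)$ give
\[
\|\hat K_u^{1/2}(\tilde\beta_u-\beta)\|\le\|e^{-u\hat K/2}\beta\|+2u\Lambda^{1/2}\|K_u^{-1/2}\xi\| .
\]
Here $\E\|K_u^{-1/2}\xi\|^2\le\sigma^2\N(u)/(nu)$ and $\|e^{-u\hat K/2}\beta\|\lesssim u^{-\mu}+u\Lambda^{1/2}W(u/2)$. The pointwise bounds on $b$ used in (ii) show that $u\,\E W(u/2)^2\lesssim u^{-2\mu-1}+n^{-1}$. Square and divide by $u$.
\end{proof}

The next lemma controls the pure noise part of the stopping statistic at all scales, using only second moments of $\varepsilon$.

\begin{lemma}\label{l:noise}
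Let $t\ge1$ and $F(u)=\int_t^u\langle\xi_1,e^{-2vK}\xi_2\rangle\,dv$. Then
\[
\E\sup_{u\ge t}\frac{n^2F(u)^2}{D(u)^2}\lesssim D(t)^{-1/2}.
\]
\end{lemma}
\begin{proof}
By independence and \eqref{eq:basic}, $\E\langle\xi_1,\phi(K)\xi_2\rangle^2\lesssim n^{-2}\sum_j\lambda_j^2\phi(\lambda_j)^2$ for any bounded $\phi$. Hence
\[
n^2\E F(u)^2\lesssim\sum_j(1\wedge u\lambda_j)^2\lesssim D(u),\qquad n^2\E F'(u)^2\lesssim\sum_j\lambda_j^2e^{-4u\lambda_j}\le\frac{\N'(u)}u\le D'(u)^2 .
\]
The last step uses $D'(u)=\N'(u)+1/(1+u)$ and $u\ge1$. Since $F(t)=0$ and $D$ is increasing,
\[
\sup_{u\ge t}\frac{F(u)^2}{D(u)^2}\le\int_t^\infty\frac{2|F(v)F'(v)|}{D(v)^2}\,dv .
\]
By Cauchy--Schwarz, the mean of the right side is $\lesssim n^{-2}\int_t^\infty D^{-3/2}D'\,dv=2n^{-2}D(t)^{-1/2}$.
\end{proof}

The last lemma is a standard hypercube bound.

\begin{lemma}\label{l:fano}
Let $X\sim N(0,K)$ and $\varepsilon\sim N(0,\sigma^2)$ be independent. Let $J$ be a set of $d\ge8$ indices with $\lambda_j^{2\mu+1}\ge d/n$ for $j\in J$, and put $a=R\wedge(\sigma/10)$. For every estimator there is a slope satisfying Assumption~\ref{a:source} such that
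\[
\Pr\Big(\|K^s(\hat\beta-\beta)\|^2\ge\frac{a^2d}{32n}\min_{j\in J}\lambda_j^{2s-1}\Big)\ge\frac14 .
\]
\end{lemma}
\begin{proof}
The slopes $\beta_\theta=a\sum_{j\in J}\theta_j(n\lambda_j)^{-1/2}v_j$, $\theta\in\{0,1\}^J$, satisfy Assumption~\ref{a:source}. By the Varshamov--Gilbert bound \citep[Lemma 2.9]{tsy}, there are $\theta^0=0,\theta^1,\dots,\theta^N$ with $N\ge2^{d/8}$ and pairwise Hamming distances at least $d/8$. The corresponding slopes are at squared distance at least $(a^2d/8n)\min_J\lambda_j^{2s-1}$ in the norm $\|K^s\cdot\|$. The Kullback--Leibler divergence of each sample law from that of $\theta^0$ is at most $a^2d/(2\sigma^2)\le\alpha\log N$, with $\alpha=1/16$. Under these conditions, \citet[Theorem 2.5]{tsy} states that, under one of the laws, the estimator errs by at least half the separation with probability at least
\[
\frac{\sqrt N}{1+\sqrt N}\Big(1-2\alpha-\sqrt{2\alpha/\log N}\Big)\ge\frac14 .\qedhere
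\]
\end{proof}
The bounds in Remark~\ref{r:fixed} follow by taking $J=\{d+1,\dots,2d\}$ with $d$ a small multiple of $n^{\gamma/(2\mu+1+\gamma)}$, and $J=\{1,\dots,d\}$ with $d$ a small multiple of $\log n$, respectively.

\section{Proofs of Main Results}
\begin{proof}[\rm\bf Proof of Theorem~\ref{t:comp}]
Let $Q=\hat Q_{m(8t)}$ and $x_0=1/(16t)$. The left side of the first inequality equals
\begin{equation}\label{eq:lhs}
\int\Big(1+\frac1{ux}\Big)\big(Q(x)-e^{-ux}\big)^2d\nu .
\end{equation}
Since $\|\hat g(v)\|^2=\int xe^{-2vx}d\nu$ and $t\le u$,
\[
V:=\int_t^{2u}\|\hat g(v)\|^2dv=\frac12\int(e^{-2tx}-e^{-4ux})\,d\nu\gtrsim\int e^{-2tx}(1\wedge ux)\,d\nu .
\]
By Lemma~\ref{l:round}, the roots of $Q$ are positive and their reciprocals sum to at most $16t$. For $x\le x_0$ it follows that $0\le Q\le1$ and $1-Q\le16tx$, so $|Q-e^{-ux}|\le1\wedge16ux$. The integrand in \eqref{eq:lhs} is then $\lesssim e^{-2tx}(1\wedge ux)$, and this range contributes $\lesssim V$.

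For $x>x_0$ we have $ux\ge1/16$. The integrand is then $\lesssim Q^2+e^{-2tx}(1\wedge ux)$. Lemma~\ref{l:round} at time $8t$ gives
\begin{equation}\label{eq:high}
\int_{x>x_0}Q^2x^\ell d\nu\le64\int tx^{1+\ell}e^{-8tx}d\nu\lesssim t^{1-\ell}\int xe^{-4tx}d\nu=t^{1-\ell}\|\hat g(2t)\|^2 .
\end{equation}
Hence $\int_{x>x_0}Q^2d\nu\lesssim t\|\hat g(2t)\|^2\le V$, because $\|\hat g\|$ is nonincreasing. This proves the first inequality.

If $\ell=1$, then $\|\hat r-\hat K\hat\beta_{m(8t)}\|^2=\int Q^2x\,d\nu$. Use $Q^2\le1\lesssim e^{-4tx}$ for $x\le x_0$, and \eqref{eq:high} for $x>x_0$.
\end{proof}

\begin{proof}[\rm\bf Proof of Theorem~\ref{t:rate}]
Let $u\in[1,\bar T]$ be non-random and $s\in[0,1/2]$. Then
\[
K^{2s}\preceq u^{-2s}K_u\preceq\Lambda u^{1-2s}(\hat K+u^{-1}I).
\]
Combine this with Theorem~\ref{t:comp} and Lemma~\ref{l:flow}(i) and (iii). Simultaneously for all $t\in(0,u]$, we obtain
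\begin{equation}\label{eq:master}
\|K^s(\hat\beta_{m(8t)}-\beta)\|^2\lesssim\Lambda u^{1-2s}\left\{\int_t^\infty\|g(v)\|^2dv+O_P(\epsilon(u))\right\},
\end{equation}
where the $O_P$ term does not depend on $t$. Take $u=t$ and apply \eqref{eq:bias}.
\end{proof}

\begin{proof}[\rm\bf Proof of Theorem~\ref{t:lower}]
Let $c\in(0,1)$ be small. We use two constructions, in both of which $\varepsilon\sim N(0,\sigma^2)$ is independent of $X$ and $K$ is injective.

First, put $d=\lfloor cn^{\gamma/(2\mu+1+\gamma)}\rfloor$ and $\lambda=(d/n)^{1/(2\mu+1)}$, so that $d\lambda\le d\lambda^\gamma\le c$. Let $X$ be Gaussian, with $d$ eigenvalues equal to $\lambda$ and the others equal to $c2^{-j}$, $j\ge1$. We have $\N(t)\le t^\gamma\sum_j\lambda_j^\gamma$ and $\E\|X\|^4\le3(\tr K)^2$. For small $c$, all slopes in Assumption~\ref{a:source} thus give laws in $\PP_3(\mu,\gamma)$. Lemma~\ref{l:fano} yields a lower bound of order
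\[
(d/n)\lambda^{2s-1}=\lambda^{2(\mu+s)}\asymp n^{-2(\mu+s)/(2\mu+1+\gamma)} .
\]

Second, let $X=\eta B\sqrt c\,n^{1/4}e+Z$. Here $e$ is a unit vector, $\eta$ is a uniform random sign, $B$ is Bernoulli with mean $1/n$, and $Z$ is a centered Gaussian element of $e^\perp$ with eigenvalues $c2^{-j}$. These variables are independent. Then $e$ is an eigenvector of $K$ with eigenvalue $\lambda=cn^{-1/2}$, and $\E\|X\|^4\le8c^2$. For small $c$, both slopes $\pm R\lambda^\mu e$ give laws in $\PP(\mu,\gamma)$. With probability $(1-1/n)^n\ge1/4$, all the $B_i$ vanish, and the data are then the same under both slopes. So under one of them the loss is at least $R^2\lambda^{2(\mu+s)}\asymp n^{-(\mu+s)}$ with probability at least $1/8$.

The larger of the two bounds is the one claimed on $\PP(\mu,\gamma)$.
\end{proof}

\begin{proof}[\rm\bf Proof of Theorem~\ref{t:adapt}]
Parts (i) and (ii) correspond to cases (a) and (b). Since $D(t)\lesssim t$, we have $t_n\gtrsim n^{1/(2\mu+2)}$, and so $D(t_n)\gtrsim\log n$. Fix $L\ge1$ and let $t_*$ be the smallest power of two with $t_*\ge Lt_n$. Write $I(t,u)$ for the integral in \eqref{eq:rule}.

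\emph{Step 1: the grid.} In case (a), $\TT\subset[1,\bar T]$. In case (b), if $\bar T<n$ then $\N(\bar T)=4\sqrt n/\log n$. So Lemma~\ref{l:cov}(iii) gives $\TT\subset[1,\bar T]$ with probability tending to one. Moreover, $t_n\lesssim n^{1/(2\mu+1)}$ and
\[
\N(t_n)\le\min\{\sqrt M\,t_n,\ nt_n^{-2\mu-1}\}\lesssim n^{1/(2\mu+2)}=o(\sqrt n/\log n).
\]
In case (b), therefore, $2t_*\le\bar T$ for large $n$. By Lemma~\ref{l:cov}(ii), also $2t_*\in\TT$ with probability tending to one. We work on these events.

\emph{Step 2: the rule does not stop late.} We show that $\limsup_n\sup\Pr(\hat t>t_*)\to0$ as $L\to\infty$. The constants in this step do not depend on $L$. If $t_*\notin\TT$, then $\hat t<t_*$, so we may assume that $t_*\le\bar T$.

Put $\delta_*=D(t_*)/n$. Then $t_*^{-2\mu-1}\le\delta_*/L$ and $\log n/n\lesssim\delta_*$. Decompose $\hat g_k=h_k+\zeta_k$, where $h_k=g+\rho_k$ and $\zeta_k(v)=e^{-vK}\xi_k$. By Lemma~\ref{l:flow}(ii),
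\[
V_k:=\int_{t_*}^{\bar T}\|h_k(v)\|^2dv=O_P\big(\delta_*\{L^{-1}+(\log n)^{-1}\}\big).
\]
First, $\int_{t_*}^{\bar T}|\langle h_1,h_2\rangle|\,dv\le(V_1V_2)^{1/2}$. Second, given the first half of the sample, $\langle h_1(v),\zeta_2(v)\rangle$ has second moment $\lesssim\|h_1(v)\|^2/(nv)$ by \eqref{eq:basic}. The conditional mean of $\int_{t_*}^{\bar T}|\langle h_1,\zeta_2\rangle|\,dv$ is therefore
\[
\lesssim(V_1\log n/n)^{1/2}\lesssim(V_1\delta_*)^{1/2}.
\]
The same holds with the halves exchanged. Third, Lemma~\ref{l:noise} bounds the integral of $\langle\zeta_1,\zeta_2\rangle$. Since $D$ is increasing, these bounds give
\[
\sup_{t_*\le u\le\bar T}\frac{n|I(t_*,u)|}{D(u)}=O_P\big(L^{-1/2}+(\log n)^{-1/4}\big).
\]
By Lemma~\ref{l:cov}(iii) and $D(t_*)\gtrsim\log n$, with probability tending to one $\hat D(u)\ge D(u)/4$ for all powers of two $u\in[t_*,\bar T]$. Hence $t_*$ passes every test in \eqref{eq:rule} with probability as close to one as we wish, once $L$ and then $n$ are large.

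\emph{Step 3: the error at the selected time.} Now fix such an $L$, and let the constants depend on it. In case (a), put $u=t_*\wedge\max\TT$ and $\bar t=t_n\wedge\sqrt n$. In case (b), put $u=t_*$ and $\bar t=t_n$. Then $u$ is non-random, $u\in\TT$ and $\bar t/2\le u\le2L\bar t$. Since $D(\bar t)/n\le\bar t^{-2\mu-1}$, we have $\epsilon(u)\lesssim\bar t^{-2\mu-1}$.

On the event $\hat t\le t_*$ we have $\hat t\le u$. The definition of $\hat t$ and Lemma~\ref{l:cov}(ii) give $I(\hat t,u)\le\tau\hat D(u)/n=O_P(\epsilon(u))$. Expanding the inner product, we have at every time
\begin{equation}\label{eq:cross}
\|g\|^2\le2\langle\hat g_1,\hat g_2\rangle+3\|\hat g_1-g\|^2+3\|\hat g_2-g\|^2 .
\end{equation}
Integrate over $[\hat t,u]$, apply Lemma~\ref{l:flow}(i) to each half, and use \eqref{eq:bias} on $[u,\infty)$. This gives $\int_{\hat t}^\infty\|g(v)\|^2dv=O_P(\epsilon(u))$. By \eqref{eq:master} with $t=\hat t$,
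\[
\|K^s(\hat\beta_{\hat m}-\beta)\|^2=O_P(u^{1-2s}\epsilon(u))=O_P(\bar t^{-2(\mu+s)})
\]
on that event. The probability of its complement was arbitrarily small, so (i) and (ii) follow.

\emph{Step 4: the case $s=1$, $\ell=1$.} The function $x\mapsto xe^{-vx}$ is $1$-Lipschitz on $[0,\infty)$. Expanding in the eigenbases of $\hat K$ and $K$ gives $\|\hat Ke^{-v\hat K}-Ke^{-vK}\|_\HS\le\|\hat K-K\|_\HS$. Thus
\[
\sup_{v}\|\hat g(v)-g(v)\|\le\|\xi\|+\|\hat K-K\|_\HS\|\beta\|=O_P(n^{-1/2}),
\]
and likewise for each half. If $2\hat t\in\TT$, integrate \eqref{eq:cross} over $[\hat t,2\hat t]$ and divide by $\hat t$. Since $\|g\|$ is nonincreasing and $\hat D(2\hat t)\le2\hat t(1+\tr\hat K)$, we get $\|g(2\hat t)\|^2=O_P(n^{-1})$. If $2\hat t\notin\TT$, then Steps 1 and 2 leave only case (a), outside an event of small probability. There $2\hat t>\sqrt n$ and $\|g(2\hat t)\|\le\|\beta\|/\sqrt n$. In either situation $\|\hat g(2\hat t)\|=O_P(n^{-1/2})$. By Theorem~\ref{t:comp} and the result for $s=0$,
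\[
\|K(\hat\beta_{\hat m}-\beta)\|\le c\|\hat g(2\hat t)\|+\|\xi\|+\|\hat K-K\|_{\rm op}\|\hat\beta_{\hat m}-\beta\|=O_P(n^{-1/2}).\qedhere
\]
\end{proof}

\begin{proof}[\rm\bf Proof of Corollary~\ref{c:main}]
On $\PP(\mu,\gamma)$ we have $D(t)\le(C+1/\gamma)t^\gamma$, so $t_n\gtrsim n^{1/(2\mu+1+\gamma)}$. Theorems~\ref{t:lower} and \ref{t:adapt} give the first two statements. For the third, apply $\|K^sh\|\le\|Kh\|^s\|h\|^{1-s}$ to $h=\hat\beta_{\hat m}-\beta$, with $\|Kh\|^2=O_P(n^{-1})$ and $\|h\|^2=O_P(n^{-\mu/(\mu+1)})$.
\end{proof}

\section{Comparison to PCA and Limits of Adaptation}
\begin{proof}[\rm\bf Proof of Proposition~\ref{p:pca}]
Put $d=\lceil n^{1/(2\mu+1)}\rceil$, $\lambda=n^{-1/(2\mu+2)}$ and $\omega=1/(2d)$, so that $\lambda/\omega\to\infty$. Let $e_0,\dots,e_d$ be orthonormal. Up to an independent uniform sign, let $X$ equal $\sqrt{2\lambda}\,e_0$ with probability $1/2$ and each of $e_1,\dots,e_d$ with probability $\omega$. For large $n$ we have $\|X\|\le1$. Both $K$ and $\hat K$ are diagonal in this basis, and $K=\mathrm{diag}(\lambda,\omega,\dots,\omega)$. Since $n/d$ grows polynomially, the Chernoff bound shows that, with probability tending to one, every diagonal entry $\hat\lambda_j$ of $\hat K$ is within a factor of two of that of $K$. We work on this event.

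(i) The first principal component is $e_0$. The loss of PCA is therefore
\[
O_P(\lambda^{2s-1}/n)+O(\omega^{2(\mu+s)}).
\]
Both terms are $O_P(a_n)$, because $\lambda^{2s-1}\le\omega^{2s-1}$ and $1/n\asymp\omega^{2\mu+1}$.

(ii) Take $\beta=\lambda^\mu e_0$. The claimed bound is of order $\omega^{2s}\lambda^{2\mu}$. For $m=0$ the loss is $\lambda^{2(\mu+s)}$, which is larger. For $m\ge1$, let $\Pi$ project on $\mathrm{span}\{e_1,\dots,e_d\}$, and put $\|h\|_*=\|\hat K^{(\ell-1)/2}h\|$ on the range of $\hat K$. Comparing $\hat Q_m$ with the polynomial $1-x/\hat\lambda_0$ gives
\[
\|\Pi(\hat r-\hat K\hat\beta_m)\|_*\le\|(I-\hat K/\hat\lambda_0)\hat r\|_*\le\Big(1-\frac{\omega}{4\lambda}\Big)\|\Pi\hat r\|_* .
\]
Hence $\|\Pi\hat K\hat\beta_m\|_*\ge(\omega/4\lambda)\|\Pi\hat r\|_*$, and so $\|\Pi\hat\beta_m\|\gtrsim\|\Pi\hat r\|/\lambda$. Given the predictors, the coordinates of $\Pi\hat r$ are independent $N(0,\hat\lambda_j/n)$ variables. Thus $\|\Pi\hat r\|^2\gtrsim d\omega/n=1/(2n)$ with probability tending to one. For all $m\ge1$ at once, the loss is then at least
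\[
\omega^{2s}\|\Pi\hat\beta_m\|^2\gtrsim\frac{\omega^{2s}}{n\lambda^2}=\omega^{2s}\lambda^{2\mu}.\qedhere
\]
\end{proof}

\begin{proof}[\rm\bf Proof of Proposition~\ref{p:two}]
Let $e$ be a unit vector, $\eta$ a uniform random sign, and $n\ge4$. Under $P_1$, let $(Y,X)=\eta\,(n^{-5/12},\,n^{-1/3}e)$. The only nonzero eigenvalue is $\lambda=n^{-2/3}$, the slope is $\lambda^{1/8}e=n^{-1/12}e$, and $\varepsilon=0$. So $P_1\in\PP_3(1/8,1/8)$.

Under $P_0$, draw from $P_1$ with probability $1-1/n$, and otherwise set $(Y,X)=\eta\,(-(1-1/n),\,n^{1/4}e)$. Then $\E[YX]=0$, so the slope is zero and $|\varepsilon|=|Y|\le1$. Also $\E\|X\|^4\le2$ and $\tr K\le1$. So $P_0\in\PP(1,1)$.

Suppose that an estimator has squared error $O_P(n^{-2/11})$ under $P_1$. Since $2/11>1/6$, the event $\|\hat\beta\|^2\ge n^{-1/6}/4$ has $P_1^{\otimes n}$-probability tending to one. As $P_0^{\otimes n}\ge P_1^{\otimes n}/4$, it has $P_0^{\otimes n}$-probability at least $1/4-o(1)$. The squared error under $P_0$ is therefore not $O_P(n^{-1/2})$.
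\end{proof}

\end{document}
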